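\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\CC}{\mathbf C}
\newcommand{\PX}{P_{\boldsymbol X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zc}{Z_{\rm c}}
\newcommand{\Zf}{Z_{\rm f}}

\title{Condensation in the zero-range process with site disorder:\\ the phase diagram for all particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

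\begin{abstract}
\noindent
We study the stationary zero-range process with i.i.d.\ site fitnesses, assuming that the interaction weights and the upper tail of the fitness law are regularly varying. For all values of the two indices and all particle numbers we determine the probability that a condensate is present, and we approximate the condensed state in total variation by an explicit law. This gives the condensation threshold, the location of the condensate and its quenched fluctuations, and answers the three questions left open by Mailler, M\"orters and Ueltschi. Depending on the indices, the condensate emerges gradually or appears at a sharp threshold, whose distance from the critical density can be random to leading order. Near the threshold, intermediate symmetry-breaking occurs for disorder indices up to two, whereas at fixed density it stops at one.
\end{abstract}

{\small\tableofcontents}

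\section{Motivation and background}

This paper has two aims. The \emph{first} is to determine how many particles a zero-range process with site disorder needs before a condensate forms. The \emph{second} is to describe the whole stationary configuration from that point on.

In Spitzer's zero-range process~\cite{Sp}, $m$ particles move among $n$ sites, and the rate at which a site releases particles depends only on the site and its occupation. In the disordered model of Godr\`eche and Luck~\cite{GL} the stationary occupation numbers have the law
\begin{equation}\label{eq:can}
\PX(Q_1=k_1,\dots,Q_n=k_n)=\frac1{Z_{m,n}}\prod_{i=1}^n p_{k_i}X_i^{k_i},\qquad k_1+\dots+k_n=m.
\end{equation}
The fitnesses $X_i$ are an i.i.d.\ sample from a law on $[0,1]$ whose tail at $1$ has index $\gamma>0$, and the weights $p_k$ behave like $k^{-\beta}$.

The model without disorder is well understood. Condensation above a critical density was established in~\cite{GSS}, and Armend\'ariz and Loulakis~\cite{AL} showed that the sites outside the condensate are asymptotically independent in total variation. Armend\'ariz, Grosskinsky and Loulakis~\cite{AGL} located the onset of condensation for $\beta>3$, using a local theorem of Doney~\cite{Do}. Berger, Birkner and Yuan~\cite{BBY} extended this to cases of infinite variance. With disorder and $p_k\equiv1$, the law \eqref{eq:can} describes a closed Jackson network~\cite{MY} or an ideal Bose gas, whose condensate fluctuations were found by Chatterjee and Diaconis~\cite{CD}. Chleboun and Grosskinsky~\cite{CG} treat the equivalence of ensembles for general inhomogeneous systems by relative entropy.

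The closest earlier work is by Mailler, M\"orters and Ueltschi~\cite{MMU}. They assume asymptotic power laws with $\beta>1$ and $\beta+\gamma>2$, and a limiting density $\rho$ strictly above the critical density $\rho^\star$. They prove that one site takes the excess particles. This site is the fittest one if $\gamma>1$. If $\gamma<1$ its rescaled fitness has a Gamma law, and in this case they also find the quenched fluctuations of its occupation. Their final section asks:
\begin{itemize}
\item[(1)] What are the fluctuations when the disorder is strong?
\item[(2)] What does the transition look like when $m/n\to\rho^\star$?
\item[(3)] What happens when $m$ grows faster than $n$?
\end{itemize}

We answer these questions for all $\beta\in\mathbb R$ and $\gamma>0$. We also allow slowly varying corrections, an extension conjectured in~\cite{MMU}. Theorem~\ref{th:main} writes the partition function as the sum of a condensed and a fluid term and identifies the condensed part of the measure. From it we derive the threshold (Theorem~\ref{th:thr}), the location (Theorem~\ref{th:loc}) and the fluctuations (Theorem~\ref{th:fl}). Corollary~\ref{cor:pl} makes the answers explicit for the power laws of~\cite{MMU}. Finally, Proposition~\ref{prop:arb} shows that at fixed density the assumption on the fitness tail can be dropped exactly when $\sum_k kp_k<\infty$.

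Our proofs start by dividing all fitnesses by the largest, as suggested in \cite[Section~7]{MMU} for $\gamma\ge2$. The main observation is that the total weight for placing $k$ particles on a single site then varies only polynomially in $k$, at every scale and for every $\gamma$. One argument therefore covers weak and strong disorder. Its general plan, a decomposition by the largest occupation followed by truncation and tilting, is the one used for identically distributed variables in \cite{Na,Do,Ja,BBY}. The local estimates which this plan needs are proved here for the disordered system.

\medskip
\noindent\textbf{Notation.} Limits are taken as $n\to\infty$, inequalities are claimed for large $n$, and the index $n$ is usually suppressed. Positive constants $c,C$ may depend on the model, on the realisation of the disorder and on fixed parameters, but not on $n$, $m$ or the site. We write $u\ll w$ if $u/w\to0$, and $u\asymp w$ if $cw\le u\le Cw$. For real $t\ge0$ we put $p_t=p_{\lfloor t\rfloor}$, and likewise for other sequences. We pass to subsequences freely.

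\section{Statement of the main results}

Let $\mu$ be a probability measure on $[0,1]$, and let $p_k\ge0$ with $p_0>0$. We assume that
\begin{gather}
M(u):=\mu([e^{-u},1])\ \text{ is regularly varying at $0$ with index }\gamma>0,\tag{RV$\mu$}\label{rvmu}\\
(p_k)\ \text{ is regularly varying with index }-\beta\in\mathbb R.\tag{RV$p$}\label{rvp}
\end{gather}
Put
\[
\Phi(z)=\sum_kp_kz^k,\qquad \Psi(t)=\sum_{k\le t}p_k,\qquad \psi(t)=\frac{p_t}{\Psi(t)},\qquad \theta=(1-\beta)_+,\qquad \alpha=\gamma+(\beta-1)_+ .
\]

\paragraph{The disorder.} We label the sites so that $X_1\ge\dots\ge X_n$. The index of a site is thus its fitness rank. Let $T_1<T_2<\cdots$ be the points of a unit Poisson process on $(0,\infty)$, put $\xi_i=T_i^{1/\gamma}$, and realise the fitnesses as
\[
-\log X_i=\inf\{u: M(u)\ge T_i/T_{n+1}\},\qquad 1\le i\le n.
\]
For each $n$ this is an ordered i.i.d.\ sample from $\mu$. \emph{Theorems \ref{th:main}--\ref{th:fl} hold for almost every $(T_i)$, simultaneously for all sequences $m=m_n$ with $Z_{m,n}>0$.} They are therefore uniform in $m$. Statements with a deterministic limit carry over, in probability, to any other realisation of the samples. In particular they give convergence in quenched distribution in the sense of~\cite{MMU}.

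\paragraph{The scales.} The probability distribution
\[
q_k=p_k\int \frac{z^k}{\Phi(z)}\,\mu(dz)
\]
is regularly varying with index $-1-\alpha$ (Lemma~\ref{lem:A2}). Its mean is the critical density $\rho^\star\le\infty$. Let
\[
H(t)=n\sum_{k>t}q_k,\qquad V(t)=n\sum_k(k\wedge t)^2q_k,
\]
and choose deterministic sequences $a$ and $\ell$ with
\[
V(a)=a^2,\qquad nM(1/\ell)\to1 .
\]
Then $a=n^{1/(\alpha\wedge2)+o(1)}$ is the scale of the background fluctuations, and $1/\ell=n^{-1/\gamma+o(1)}$ is the scale of the gaps between the best fitnesses.

Write $x_i=X_i/X_1=e^{-\tau_i}$. For large $n$ we have $x_2<1$. Under $\P$, let $Q_2,\dots,Q_n$ be independent with
\[
\P(Q_i=k)=p_kx_i^k/\Phi(x_i).
\]
Define
\[
S=\sum_{i\ge2}Q_i,\qquad b=\sum_{i\ge2}\E(Q_i\wedge a),\qquad v=\sum_{i\ge2}\Var(Q_i\wedge a),\qquad \Delta=m-b .
\]
We call $\Delta$ the \emph{excess}. We shall see that $v\asymp a^2$.

\paragraph{The condensed state.} For $\Delta>0$ put $R(\Delta)=\sum_{i=1}^nx_i^\Delta$ and
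\[
\Zc=p_\Delta R(\Delta),\qquad \Zf=\frac{\Psi(a)}{\sqrt{2\pi v}}\,e^{-\Delta^2/(2v)},\qquad \chi=\frac{\Zc}{\Zc+\Zf}.
\]
Extend $\P$ by two further independent variables $Q_1$ and $I$, with
\[
\P(Q_1=k)=p_k/\Psi(\Delta)\quad(0\le k\le\Delta),\qquad \P(I=i)=x_i^\Delta/R(\Delta)\quad(1\le i\le n).
\]
Let $\CC$ be the law of the vector obtained from $(Q_1,\dots,Q_n)$ on replacing $Q_I$ by $m-\sum_{j\ne I}Q_j$. We write $Q^{(1)}\ge Q^{(2)}$ for the two largest occupations.

\begin{thm}[Condensation]\label{th:main}\leavevmode
\begin{enumerate}[(i)]
\item If $\limsup\Delta/a<\infty$, then $Q^{(1)}/a$ is tight under $\PX$.
\item If $\Delta/a\to\infty$, then $Z_{m,n}\sim(\Zc+\Zf)\,X_1^m\prod_{i\ge2}\Phi(x_i)$,
\[
\sup_E\big|\PX\big(E\cap\{Q^{(1)}>\Delta/2\}\big)-\chi\,\CC(E)\big|\to0,
\]
and $\PX(\delta a<Q^{(1)}\le\Delta/2)\to0$ for every $\delta>0$. Under $\CC$, both $(Q^{(1)}-\Delta)/a$ and $Q^{(2)}/a$ are tight.
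\item Let $\beta>1$ and $H(t_n)\to0$. Then $\PX(Q^{(1)}>t_n)\to0$ in case (i), and $\PX(t_n<Q^{(1)}\le\Delta/2)\to0$ in case (ii).
\end{enumerate}
\end{thm}

Thus either no site exceeds the scale $a$, or one site holds $\Delta+O(a)$ particles. We say that the system \emph{condenses} if $Q^{(1)}/a\to\infty$ in probability, and that it is \emph{fluid} if $Q^{(1)}/a$ is tight. It condenses if and only if $\Delta/a\to\infty$ and $\chi\to1$, and then the total variation distance between $\PX$ and $\CC$ tends to zero. To make this criterion explicit, put
\[
f(t)=\psi(t)\big(1+nM(1/t)\big),\qquad \eta=af(a).
\]

\begin{thm}[Threshold]\label{th:thr}\leavevmode
\begin{enumerate}[(i)]
\item If $\alpha<2$ or $\beta<1$, the system condenses if and only if $\Delta/a\to\infty$.
\item If $\alpha\ge2$ and $\beta\ge1$, then $\eta\to0$. With $\Delta_{\rm c}=\sqrt{2v\log(1/\eta)}$, the system condenses if $\liminf\Delta/\Delta_{\rm c}>1$ and is fluid if $\limsup\Delta/\Delta_{\rm c}<1$.
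\item If $\alpha>1$ and $m/n\to\rho\in(\rho^\star,\infty)$, the system condenses and $\Delta\sim(\rho-\rho^\star)n$.
\end{enumerate}
\end{thm}

\begin{thm}[Rank and fitness of the condensate]\label{th:loc}
Suppose that the system condenses, and let $J$ be the site of maximal occupation.
\begin{enumerate}[(i)]
\item If $\Delta\ll\ell$, then $\big(\Delta(1-X_J),\,J/(nM(1/\Delta))\big)$ converges in law to $(F,F^\gamma)$, where $F$ has the Gamma density $u^{\gamma-1}e^{-u}/\Gamma(\gamma)$.
\item If $\Delta/\ell\to t\in(0,\infty)$, then $\PX(J=i)\to e^{-t\xi_i}/\sum_je^{-t\xi_j}$ for every $i$.
\item If $\Delta\gg\ell$, then $\PX(J=1)\to1$.
\end{enumerate}
\end{thm}

At fixed density, (i) and (iii) contain Theorems 2.2 and 2.3 of~\cite{MMU}, whose proofs already exhibit the weights $X_i^\Delta$. Part (ii) covers the remaining case $\gamma=1$, studied heuristically in~\cite{GL}. If $\beta>1$ and $\gamma<2$, the threshold is of smaller order than $\ell$. The Gamma law of (i) then governs the onset of condensation, even for $\gamma\ge1$.

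To describe the fluctuations we define a scale $\hat a\asymp a$ and a pair $(Y,Y^*)$, in three cases.
\begin{itemize}
\item[(N)] If $\alpha\ge2$, let $\hat a=\sqrt v$, let $Y$ be standard normal, and let $Y^*=0$.
\item[(S)] If $\alpha<2$ and $\beta\ge1$, let $\hat a=a$. Let $Y^*$ be the largest point and $Y$ the compensated sum of a Poisson process of intensity $\nu(dy)=\alpha(1-\alpha/2)y^{-1-\alpha}dy$ on $(0,\infty)$. Precisely,
\[
\E[e^{\ii tY};Y^*\le u]=\exp\int\big(e^{\ii ty}\ind_{y\le u}-1-\ii t(y\wedge1)\big)\,\nu(dy).
\]
In particular $Y$ is $\alpha$-stable.
\item[(G)] If $\alpha<2$ and $\beta<1$, let $\hat a=a$. Keeping $(\xi_i)$ fixed, let $Y_i$, $i\ge2$, be independent Gamma variables of shape $\theta$ and rate $\lambda(\xi_i-\xi_1)$, where $\lambda^\gamma=2\Gamma(\gamma+\theta)/((2-\gamma)\Gamma(\theta))$. Put $Y=\sum_{i\ge2}(Y_i-\E(Y_i\wedge1))$ and $Y^*=\max_{i\ge2}Y_i$.
\end{itemize}
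By Proposition~\ref{prop:clt}, for $0<u\le\infty$ the measure $\P(Y\in\cdot\,,Y^*\le u)$ has a continuous density $g_u$, and $g_\infty>0$ everywhere if $\alpha\ge1$. For $\beta=0$, series of the type (G) appear in~\cite{CD}.

\begin{thm}[Quenched fluctuations and the critical window]\label{th:fl}\leavevmode
\begin{enumerate}[(i)]
\item If the system condenses, then $(Q^{(1)}-\Delta)/\hat a\to-Y$ in law under $\PX$.
\item If $\Delta/\hat a\to z\in\mathbb R$ and $g_\infty(z)>0$, then for every $u>0$,
\[
\PX(Q^{(1)}\le u\hat a)\to\frac{\int_{[0,u]}g_u(z-t)\,\vartheta(dt)}{\int_{[0,\infty)}g_\infty(z-t)\,\vartheta(dt)} .
\]
Here $\vartheta([0,t])=t^\theta$ for $t>0$, so that $\vartheta$ is the unit mass at $0$ if $\beta\ge1$.
\end{enumerate}
\end{thm}

We now specialise to the setting of~\cite{MMU}. Let $G(z)=z\Phi'(z)/\Phi(z)$ and $\sigma^2=\int zG'(z)\,\mu(dz)$. A \emph{sharp threshold at $A=B$} means that, for every $\delta>0$, the system condenses if $A\ge(1+\delta)B$ and is fluid if $A\le(1-\delta)B$.

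\begin{cor}[Power laws]\label{cor:pl}
Let $\mu([1-u,1])\sim\alpha_1u^\gamma$ and $p_k\sim\alpha_2k^{-\beta}$, with $\beta>1$ and $\Phi(1)=1$. Put $\alpha_3=\alpha_1\alpha_2\Gamma(1+\gamma)$, and note that $\alpha=\beta+\gamma-1$.
\begin{enumerate}[(i)]
\item For deterministic $m$, the following holds after averaging over the disorder.
\[
\begin{array}{ll}
\beta+\gamma<2:&\text{condensation if and only if } m/n^{1/\alpha}\to\infty;\\[2pt]
\beta+\gamma=2:&\text{sharp threshold at } m=\alpha_3\,n\log n;\\[2pt]
2<\beta+\gamma<3:&\text{condensation if and only if } (m-\rho^\star n)/n^{1/\alpha}\to\infty;\\[2pt]
\beta+\gamma=3:&\text{sharp threshold at } m-\rho^\star n=\sqrt{\alpha_3\,n\log n\,\log\log n};\\[2pt]
\beta+\gamma>3,\ \gamma\le2:&\text{sharp threshold at } m-\rho^\star n=\sigma\sqrt{(\beta+\gamma-3)\,n\log n}.
\end{array}
\]
If $\gamma>2$ and $m-\rho^\star n\sim tn^{1-1/\gamma}$ with $t>0$, then $Q^{(1)}/n^{1-1/\gamma}\to(t-\sigma^2\alpha_1^{-1/\gamma}\xi_1)_+$ in law. The limit is positive with probability $1-\exp(-\alpha_1(t/\sigma^2)^\gamma)$.
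\item Let $\beta+\gamma>2$ and suppose that the system condenses. Then $(Q^{(1)}-m+\E S)/\hat a\to\E Y-Y$ in law under $\PX$. If $\gamma<2$, one may replace $\E S$ by $\sum_{i=1}^nG(X_i)$. Moreover $\hat a^2\sim\sigma^2n$ if $\beta+\gamma>3$, and $\hat a^2\sim\frac12\alpha_3n\log n$ if $\beta+\gamma=3$.
\end{enumerate}
\end{cor}

\noindent\textbf{Remark.} Part (ii) proves both fluctuation statements proposed in \cite[Section~7]{MMU}, with one correction. On the line $\beta+\gamma=3$ the scale is $\sqrt{n\log n}$, and not $\sqrt n$ as stated in Theorem~2.4(ii) of the 2015 arXiv version. Setting $\gamma=0$ in the last line of the table gives the threshold of~\cite{AGL}.

\medskip
Section~\ref{sec:gc} contains the estimates for independent variables. Section~\ref{sec:cond} proves Theorems \ref{th:main} and~\ref{th:thr}, Section~\ref{sec:loc} proves Theorem~\ref{th:loc}, and Section~\ref{sec:fl} proves Theorem~\ref{th:fl} and the corollary. Section~\ref{sec:end} discusses general fitness laws. The facts we need about the fitnesses are proved in Appendix~\ref{app}.

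\section{The renormalised grand canonical ensemble}\label{sec:gc}

We use the uniform convergence theorem, Karamata's theorems and Potter's bounds \cite[Sections 1.5 and 1.7]{BGT}. The latter say that if $\varphi$ is regularly varying with index $\varrho$ and $\delta>0$, then $c(t'/t)^{\varrho-\delta}\le\varphi(t')/\varphi(t)\le C(t'/t)^{\varrho+\delta}$ for $t'\ge t\ge t_0$. Karamata's theorems show that $\Psi$ is regularly varying with index $\theta$ and that, as $t\to\infty$,
\begin{equation}\label{eq:kar}
t\psi(t)\to\theta,\qquad \Phi(e^{-1/t})\sim\Gamma(1+\theta)\Psi(t).
\end{equation}
Put $\kappa=(\alpha\wedge2)/2$ and $\Lambda(t)=V(t)/t^2$. The function $\Lambda$ is non-increasing, $H\le\Lambda$ and $\Lambda(a)=1$. Since $V(t)=\int_0^t2uH(u)\,du$, Lemma~\ref{lem:A2}(a) and Karamata's theorem give, as $t\to\infty$,
\begin{equation}\label{eq:H}
H(t)\sim\frac{ntq_t}{\alpha}\sim\frac{c_*}{\alpha}\,t\psi(t)\,nM(1/t),\qquad \frac{H(t)}{\Lambda(t)}\to(1-\alpha/2)_+,
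\end{equation}
where $c_*=\gamma\Gamma(\gamma+\theta)/\Gamma(1+\theta)$. Moreover $\Lambda/n$ is regularly varying with index $-2\kappa$, so
\begin{equation}\label{eq:Lam}
\Lambda(ua)\to u^{-2\kappa},\qquad \Lambda(t')\le C(t/t')^\kappa\Lambda(t)\quad\text{for }t'\ge t\ge1/4 .
\end{equation}
Evaluating \eqref{eq:H} at $\ell$ and at $a$ shows that
\begin{equation}\label{eq:al}
\ell=O(a)\ \text{ if }\beta<1,\qquad a\ll\ell\ \text{ in case (S)},\qquad a/\ell\to\lambda\ \text{ in case (G)}.
\end{equation}

Write $Q^*=\max_{i\ge2}Q_i$ and $h(k)=\sum_{i\ge2}\P(Q_i=k)$. For $A\subset\{2,\dots,n\}$, let $S_A$, $b_A$ and $Q_A^*$ be defined like $S$, $b$ and $Q^*$, using only the sites in $A$.

We need truncated and tilted versions of $\P$. Fix $s_0\ge1$ and a large constant $y_0$. For $y\in[y_0,\infty]$ and $-s_0\le s\le1/y$, let $\P_{s,y}$ make $Q_2,\dots,Q_n$ independent, with $\P_{s,y}(Q_i=k)$ proportional to $p_k(x_ie^s)^k\ind_{k\le y}$. The parameters $s$ and $y$ may depend on $n$.

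\begin{lem}[Single sites]\label{lem:one}
For $k\ge1$ and $i\ge2$, with $C$ independent of $s_0$, $s$ and $y$,
\[
\P_{s,y}(Q_i=k)\le C\psi(k)(x_ie^s)^{k/2},\qquad \sum_{i\ge2}\P_{s,y}(Q_i=k)\le Cnq_ke^{sk/2}.
\]
In particular $\sum_{i\ge2}\P_{s,y}(Q_i>t)\le CH(t)$. Also $\sum_{i\ge2}\sup_{k\ge t}\P(Q_i=k)\le Cnq_t$ for large $t$.
\end{lem}

\begin{proof}
For $k\le y$, the terms $j\le k/2$ show that the normalising constant of site $i$ is at least $e^{-1}\Psi(k/2)(x_ie^s)^{k/2}$. Since $\Psi(k/2)\ge c\Psi(k)$, the first bound follows. The others follow by summing over $i$ with Lemma~\ref{lem:A2}(a),(b). For the last one we also use $\sup_{k\ge t}\psi(k)\le C\psi(t)$.
\end{proof}

If $\beta\ge1$, then for every $\delta>0$
\begin{equation}\label{eq:negl}
\max_{i\ge2}\P(Q_i>\delta a)\to0 .
\end{equation}
Indeed, this maximum is at most $C\sum_{\delta a<k\le Ka}\psi(k)+C\Lambda(Ka)$. The first term tends to zero by \eqref{eq:kar}, and $K$ is arbitrary.

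\begin{lem}[Local estimates]\label{lem:loc}
Put $r=\min(a,y,1/|s|)$ and $B=\sqrt{V(r)}$. Let $A$ contain all even or all odd elements of $\{2,\dots,n\}$.
\begin{enumerate}[(a)]
\item For $|\omega|\le\pi$ we have $|\E_{s,y}e^{\ii\omega S_A}|\le C\exp(-c|B\omega|^\kappa)$. Hence $\sup_j\P_{s,y}(S_A=j)\le C/B$.
\item We have $v\asymp a^2$.
\item If $r\ll a$, then $r\ll B$ and $\Var_{s,y}S\asymp B^2$. In this case $\P_{s,y}(S=j)\sim(2\pi\Var_{s,y}S)^{-1/2}$ whenever $j-\E_{s,y}S=o(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_k=\{i\in A:1<k\tau_i\le2\}$. The sites with $1<k\tau_i\le2$ have consecutive indices. By Lemma~\ref{lem:A1}(c), which holds along all sequences, there are therefore $k_0\ge1$ and $c_0\in(0,1]$ such that $|A_k|\ge cnM(1/k)$ for $k_0\le k\le c_0\ell$. We may assume that $p_k>0$ for $k\ge k_0$ and that $y_0\ge k_0+1$.

Let $(Q_i')$ be an independent copy of $(Q_i)$. For $i\in A_k$ and $k\le r$, the normalising constant of site $i$ is at most $e\Phi(e^{-1/k})\le C\Psi(k)$, while $(x_ie^s)^j\ge e^{-3}$ for $j\le k$. Thus $\P_{s,y}(Q_i=k,\,Q_i'\le k/2)\ge c\psi(k)$. Summing over $i$ and $k$ gives, for a constant $t_0$ and $t_0\le t\le r$,
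\begin{equation}\label{eq:D}
\sum_{i\in A}\E_{s,y}\big[(Q_i-Q_i')^2;\,Q_i,Q_i'\le t\big]\ge cn\sum_{k_0\le k\le t\wedge c_0\ell}k^2q_k\ge cV(t\wedge\ell)\ge cV(t).
\end{equation}
The middle step uses $u^2H(u)\le Cn\sum_{u/2<k\le u}k^2q_k$. For the last step, choose $K\ge1$ with $H(K\ell)\le1/2$, which is possible by \eqref{eq:H}. If $K\ell\le t\le a$, then $V(t)-V(K\ell)\le t^2/2\le V(t)/2$. Hence $V(t)\le2V(K\ell)\le2K^2V(\ell)$ for all $t\le a$.

(a) If $\phi_i$ is the characteristic function of $Q_i$, then $1-|\phi_i(\omega)|^2=\E_{s,y}[1-\cos\omega(Q_i-Q_i')]$. Taking $t=r\wedge|\omega|^{-1}$ in \eqref{eq:D} gives
\begin{equation}\label{eq:four}
|\E_{s,y}e^{\ii\omega S_A}|\le\exp\big(-c\,\omega^2V(r\wedge|\omega|^{-1})\big).
\end{equation}
This also holds if $t<t_0$. In that case $V(t)\le Cn$, and the at least $cn$ sites of $A_{k_0}$ satisfy $\P_{s,y}(Q_i=k_0+1,Q_i'=k_0)\ge c$.

For $|\omega|\le1/r$ the exponent in \eqref{eq:four} is $-c(B\omega)^2$. For $|\omega|>1/r$ it is $-c\Lambda(1/|\omega|)$, and $\Lambda(1/|\omega|)\ge c\Lambda(r)|r\omega|^\kappa\ge c|B\omega|^\kappa$ by \eqref{eq:Lam} and $\Lambda(r)\ge1$. This proves the first claim, and Fourier inversion gives the second.

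(b) The upper bound follows from Lemma~\ref{lem:one}. The lower bound follows from \eqref{eq:D} with $(s,y,t)=(0,\infty,a)$.

(c) Here either $r=y$, or $r=1/|s|$ with $s<0$. In both cases Lemma~\ref{lem:one} gives
\begin{equation}\label{eq:mom}
\sum_{i\ge2}\E_{s,y}Q_i^2\le CB^2,\qquad \sum_{i\ge2}\E_{s,y}Q_i^3\le CrB^2 .
\end{equation}
Letting $\omega\to0$ in \eqref{eq:four} shows that $\Var_{s,y}S\ge cB^2$. As $r/B=\Lambda(r)^{-1/2}\to0$, Lyapunov's central limit theorem applies. By (a) we may pass to the limit in the Fourier inversion formula, which gives its local form.
\end{proof}

\begin{lem}[Tails]\label{lem:tail}\leavevmode
\begin{enumerate}[(a)]
\item For $u\ge0$ we have $\E e^{-u(S-b)/a}\le e^{Cu^2}$.
\item Suppose that $\zeta:=\Delta/a\to\infty$. For each $D>0$ there is $\eps\in(0,1/4)$ such that, for all $A\subset\{2,\dots,n\}$ and all $j\ge b+\Delta/2$,
\[
\P(S_A\ge b_A+\Delta/4,\ Q_A^*\le\eps\Delta)\le\zeta^{-D},\qquad \P(S=j,\ Q^*\le\eps\Delta)\le C\zeta^{-D}/a .
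\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Use $Q_i\ge Q_i\wedge a$, the inequality $e^{-z}\le1-z+z^2/2$ for $z\ge0$, and $\sum_i\E(Q_i\wedge a)^2\le Ca^2$.

(b) Bennett's inequality~\cite{Be} implies that independent $U_i\in[0,y]$ with $\sum\E U_i^2\le w$ satisfy
\[
\P\Big(\sum(U_i-\E U_i)\ge t\Big)\le\big(ew/(ty)\big)^{t/y}.
\]
Take $y=\eps\Delta$ and $U_i=Q_i\wedge y$. We have $\sum_{i\in A}\E U_i-b_A\le C\int_a^\Delta\Lambda(u)\,du=o(\Delta)$, so we may use $t=\Delta/8$ and $w=CV(y)$. By \eqref{eq:Lam}, the first probability is at most $(C\zeta^{-\kappa})^{1/(8\eps)}$. This suffices if $\eps<\kappa/(8D)$.

On the second event, the first event occurs for the even sites or for the odd sites. The sum over the other half must then take one prescribed value, which has probability at most $C/a$ by Lemma~\ref{lem:loc}(a).
\end{proof}

\begin{prop}[Grand canonical limit theorem]\label{prop:clt}
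Under $\P$, the pair $(S-b,Q^*)/\hat a$ converges in law to $(Y,Y^*)$. For $0<u\le\infty$ the continuous density $g_u$ exists, and
\[
\sup_j\big|\hat a\,\P(S=j,\ Q^*\le u\hat a)-g_u\big((j-b)/\hat a\big)\big|\to0 .
\]
If $\alpha\ge1$, then $g_\infty$ is positive everywhere.
\end{prop}

\begin{proof}
\textbf{Case (N).} By \eqref{eq:H} and \eqref{eq:Lam}, $H(\delta a)\to0$ for each $\delta>0$. So $Q^*/a\to0$, and $S=\sum_i Q_i\wedge a$ with probability tending to one. Also $\max_i\E(Q_i\wedge a)\le2\delta a$. The Lindeberg sum of the variables $Q_i\wedge a$ at level $2\delta a$ is therefore at most $Ca^2H(\delta a)=o(v)$.

\textbf{Case (S).} Fix $t$ and $u$, and let $z_i=\E[e^{\ii tQ_i/a};Q_i\le ua]-1$. Then $|z_i|\le C\,\E[(Q_i/a)\wedge1]$, and splitting at $\delta a$ gives
\[
\sum_i|z_i|^2\le C\delta^2\Lambda(\delta a)+CH(\delta a)\max_i\P(Q_i>\delta a).
\]
By \eqref{eq:Lam} and \eqref{eq:negl} the right side tends to $C\delta^{2-\alpha}$. Hence $\sum|z_i|^2\to0$ and $\prod(1+z_i)\sim\exp\sum z_i$. Now
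\[
\sum_iz_i-\frac{\ii tb}a=\sum_kh(k)\Big(e^{\ii tk/a}\ind_{k\le ua}-1-\ii t\big(\tfrac ka\wedge1\big)\Big).
\]
The terms with $k\notin[\delta a,a/\delta]$ contribute at most $C(\delta^{2-\alpha}+\delta^\alpha)$. For the other terms, \eqref{eq:H}, \eqref{eq:al} and Lemma~\ref{lem:A2}(a) give $ah(k)\sim\alpha(1-\alpha/2)(k/a)^{-1-\alpha}$. So the sum converges to the integral in (S).

\textbf{Case (G).} For fixed $i$, Lemma~\ref{lem:A1}(a), \eqref{eq:kar} and \eqref{eq:al} give
\[
\E e^{-tQ_i/a}=\frac{\Phi(e^{-\tau_i-t/a})}{\Phi(e^{-\tau_i})}\to\Big(1+\frac t{\lambda(\xi_i-\xi_1)}\Big)^{-\theta},\qquad t\ge0,
\]
so $Q_i/a\to Y_i$ in law. Fix $\gamma'\in(\gamma,2)$. Lemma~\ref{lem:A1}(b) with $t=\ell$ gives $i-1\le C(\ell\tau_i)^{\gamma'}$, and Lemma~\ref{lem:one} gives $\E Q_i^2\le C\tau_i^{-2}$. Hence $\sum_{i>K}\E(Q_i/a)^2\le C\sum_{i>K}i^{-2/\gamma'}$. This bounds the mean and the variance of $\sum_{i>K}(Q_i-\E(Q_i\wedge a))/a$, and the second moment of $\max_{i>K}Q_i/a$. The same bounds hold for the $Y_i$, and convergence follows on letting $K\to\infty$.

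\textbf{The local statement.} In all cases $\E[e^{\ii t(S-b)/\hat a};Q^*\le u\hat a]$ converges for each $t$. By Lemma~\ref{lem:loc}(a) with $(s,y)=(0,u\hat a)$, its modulus is at most $Ce^{-c|t|^\kappa}$ for $|t|\le\pi\hat a$. Fourier inversion and dominated convergence give both the density and the uniform convergence.

Normal densities and stable densities of index at least one are positive~\cite{Zo}. In case (G) with $\gamma\ge1$ we have $\sum_i\E(Y_i\wedge1)=\infty$, while each $Y_i$ can be arbitrarily small. So $Y-Y_2$ is unbounded below. It is independent of $Y_2$, whose density is positive and continuous on $(0,\infty)$. Hence $g_\infty$ is bounded away from zero on compact sets.
\end{proof}

\section{The onset of condensation}\label{sec:cond}

On configurations with $m$ particles define the measure
\[
\W(k_1,\dots,k_n)=p_{k_1}\prod_{i\ge2}\P(Q_i=k_i).
\]
Its total mass is $Z=\sum_kp_k\P(S=m-k)$. We have $\PX=\W/Z$ and $Z_{m,n}=Z\,X_1^m\prod_{i\ge2}\Phi(x_i)$.

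\subsection*{Large excess}
In this subsection $\zeta=\Delta/a\to\infty$. The function $f$ is the sum of two regularly varying functions with indices in $[-1-\alpha,-1]$, one of them multiplied by $n$. Potter's bounds therefore hold uniformly in $n$:
\begin{equation}\label{eq:f}
c\,(t/t')^{\alpha+2}f(t)\le f(t')\le Cf(t)\qquad\text{for }t'\ge t\ge t_0.
\end{equation}
Lemma~\ref{lem:A2}(c), and the fact that $t\psi(t)$ has index $\gamma-\alpha>-\alpha$, give
\begin{equation}\label{eq:Zc}
\Zc\asymp\Psi(\Delta)f(\Delta),\qquad \eta\ge a^{-\alpha}.
\end{equation}

We may assume that either $\Delta\gg\ell$ or $\Delta=O(\ell)$. In the first case $\P(I=1)\to1$ by Lemma~\ref{lem:A2}(b). In the second case $\beta\ge1$ by \eqref{eq:al}, and $\P(Q_1=k)\le\psi(k)\le Cnq_k$ for $1\le k\le\Delta$. The proof of \eqref{eq:negl} then applies to site $1$ as well, so
\begin{equation}\label{eq:negl1}
\max_{i\ge1}\P(Q_i>\delta a)\to0\quad\text{for all }\delta>0,\qquad\text{if }\Delta=O(\ell).
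\end{equation}
In both cases the value placed at $I$ in the definition of $\CC$ is
\begin{equation}\label{eq:rep}
\Delta-(S-b)+(Q_I-Q_1)=\Delta-(S-b)+o(a)\quad\text{in probability},
\end{equation}
and all other values are at most $Q^*+o(a)$. By Proposition~\ref{prop:clt}, $(Q^{(1)}-\Delta)/a$ and $Q^{(2)}/a$ are tight under $\CC$, and the maximum is at $I$ with probability tending to one.

\begin{lem}[A large occupation]\label{lem:big}
For each $\eps\in(0,1/4)$,
\[
\sup_E\big|\W(E\cap\{Q^{(1)}>\eps\Delta\})-\Zc\,\CC(E)\big|=o(\Zc).
\]
\end{lem}

\begin{proof}
Let $\CC_i$ be defined like $\CC$ with $I=i$, so that $\Zc\CC=\sum_ip_\Delta x_i^\Delta\CC_i$. Put $d=\sqrt{a\Delta}$ and
\[
\mathcal E_i=\{|Q_i-\Delta|\le2d,\ Q_j\le d\text{ for }j\ne i\},\qquad \mathcal A_1=\{Q_1>\eps\Delta\},\qquad \mathcal A_i=\{Q_1\le\eps\Delta<Q_i\}\quad(i\ge2).
\]
The events $\mathcal E_i\subset\mathcal A_i$ are disjoint, and $\bigcup_i\mathcal A_i=\{Q^{(1)}>\eps\Delta\}$. On $\mathcal A_i$ the measure $\W$ has density $w_i(Q_i)$ with respect to $\CC_i$, where $w_1(k)=p_k$ and $w_i(k)=\Psi(\Delta)\P(Q_i=k)$ for $i\ge2$. So the supremum is at most
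\begin{equation}\label{eq:three}
\sum_{i=1}^n\Big(\W(\mathcal A_i\setminus\mathcal E_i)+p_\Delta x_i^\Delta\,\CC_i(\mathcal E_i^c)+\sup_{|k-\Delta|\le2d}|w_i(k)-p_\Delta x_i^\Delta|\Big).
\end{equation}

\textbf{The fittest site.} Proposition~\ref{prop:clt} gives $\CC_1(\mathcal E_1^c)\to0$, so the second and third terms for $i=1$ are $o(p_\Delta)$. By Potter's bounds the first is at most
\[
Cp_\Delta\,\E\Big[\big(1+(b-S)_+/\Delta\big)^{|\beta|+1};\ |S-b|>2d\text{ or }Q^*>d\Big].
\]
This is $o(p_\Delta)$ by the Cauchy--Schwarz inequality and Lemma~\ref{lem:tail}(a).

\textbf{The other sites.} By Lemmas \ref{lem:one} and~\ref{lem:A2},
\[
\sup_{k>\eps\Delta}w_i(k)\le Cp_\Delta x_i^{\eps\Delta/2},\qquad \sum_{i\ge2}p_\Delta x_i^{\eps\Delta/2}\le Cp_\Delta\,nM(1/\Delta)\le C\Zc .
\]
If $\Delta\gg\ell$, then $nM(1/\Delta)\to0$, and these sites contribute $o(\Zc)$ to \eqref{eq:three}.

Suppose that $\Delta=O(\ell)$. Then $\CC_i(\mathcal E_i)\ge\P(|S-b|\le d,\ Q^*\le d,\ Q_1\le d)\to1$ by \eqref{eq:negl1}, so the first two terms sum to $o(\Zc)$. Since $\beta\ge1$, \eqref{eq:kar} gives $\Phi(x_i)\sim\Psi(\Delta)$ uniformly over the sites with $\Delta\tau_i\in[1/K,K]$. For these sites the third term is $o(p_\Delta x_i^\Delta)$, uniformly. By Lemma~\ref{lem:A2}(b), the remaining sites contribute at most $\delta_K\Zc$, where $\delta_K\to0$ as $K\to\infty$.
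\end{proof}

\begin{lem}[No large occupation]\label{lem:small}
There is $\eps\in(0,1/4)$ such that, for every $\delta>0$,
\[
\W(Q^{(1)}\le\eps\Delta)=(1+o(1))\Zf+o(\Zc),\qquad \W(\delta a<Q^{(1)}\le\eps\Delta)=o(\Zc).
\]
If $\beta>1$ and $H(t_n)\to0$, then also $\W(t_n<Q^{(1)}\le\eps\Delta)=o(\Zc+\Zf)$.
\end{lem}

\begin{proof}
Take $\eps$ from Lemma~\ref{lem:tail}(b) with $D=5\alpha+15$.

\textbf{(i) The case $\eta\ge\zeta^{-4\alpha-12}$.} By \eqref{eq:f} and \eqref{eq:Zc}, $\Zc\ge c\Psi(\Delta)\zeta^{-5\alpha-14}/a$. On the other hand,
\[
\W(Q^{(1)}\le\eps\Delta)=\sum_{k\le\eps\Delta}p_k\,\P(S=m-k,\ Q^*\le\eps\Delta)\le C\Psi(\Delta)\zeta^{-D}/a,
\]
and $\Zf\le C\Psi(\Delta)e^{-c\zeta^2}/a$. Both are $o(\Zc)$, which proves all the claims.

\textbf{(ii) The case $\eta<\zeta^{-4\alpha-12}$.} Put $y=a/\zeta^4$. Then $y\to\infty$ by \eqref{eq:Zc}, and $\Delta f(y)\le C\zeta^{4\alpha+9}\eta\le C\zeta^{-3}$ by \eqref{eq:f}. Consequently
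\begin{equation}\label{eq:y}
H(y)\le C\zeta^{-3},\qquad 1-\frac{\Psi(y)}{\Psi(\Delta)}\le\sum_{y<k\le\Delta}\psi(k)\le C\zeta^{-3}.
\end{equation}

On $\{Q_1\le\Delta\}$ we have $\W=\Psi(\Delta)\,\P(\,\cdot\,\cap\{Q_1+S=m\})$. Suppose that $Q^{(1)}\le\eps\Delta$ and $Q_i>y$. Then the first event of Lemma~\ref{lem:tail}(b) occurs for $A=\{2,\dots,n\}\setminus\{i\}$, and the value of $Q_i$ is prescribed by the other sites. Lemma~\ref{lem:one} and \eqref{eq:f} give
\begin{equation}\label{eq:mid}
\W(y<Q^{(1)}\le\eps\Delta)\le\Psi(\Delta)\zeta^{-D}\sum_{i\ge1}\sup_{k>y}\P(Q_i=k)\le C\Psi(\Delta)\zeta^{-D}f(y)\le C\zeta^{-5}\Zc .
\end{equation}

It remains to consider $\{Q^{(1)}\le y\}$. Let $b'$ and $v'$ be the mean and variance of $S$ under $\P_{0,y}$. Conditioning on $Q_i\le y$ changes the mean of $Q_i\wedge a$ by at most $a\P(Q_i>y)$, and its variance by at most $3a^2\P(Q_i>y)$. So \eqref{eq:y} gives $b'=b+O(a\zeta^{-3})$ and $v'=v+O(a^2\zeta^{-3})$.

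Let $L(s)=\log\E_{0,y}e^{sS}$ for $0\le s\le2\Delta/v$. In this range $s\le C\zeta/a\le1/y$, and \eqref{eq:mom} gives $|L'''(s)|\le CyV(y)\le Ca^3\zeta^{-4}$. Hence
\[
L(s)=b's+\tfrac12v's^2+O(\zeta^{-1}),\qquad L'(s)=b'+v's+O(a\zeta^{-2}),\qquad L''(s)\sim v .
\]
For $m-y\le j\le m$ there is therefore an $s$ in this range with $L'(s)=j$. It minimises $L(s)-sj$, so
\[
L(s)-sj=-\frac{(j-b')^2}{2v'}+O(\zeta^{-1})=-\frac{\Delta^2}{2v}+O(\zeta^{-1}).
\]
By Lemma~\ref{lem:loc}(c) and \eqref{eq:y}, uniformly in these $j$,
\begin{equation}\label{eq:md}
\P(S=j,\ Q^*\le y)=\P(Q^*\le y)\,e^{L(s)-sj}\,\P_{s,y}(S=j)\sim\frac{e^{-\Delta^2/(2v)}}{\sqrt{2\pi v}}.
\end{equation}
Multiply by $p_{m-j}$ and sum over $j$. Since $\Psi(y)\sim\Psi(a)$ by \eqref{eq:y}, we get $\W(Q^{(1)}\le y)\sim\Zf$. Together with \eqref{eq:mid} and $y\ll a$, this proves the first two claims.

For the last claim, condition $\PX$ on $Q^{(1)}\le y$. By \eqref{eq:md}, the event $Q_1>t_n$ has probability at most $C\sum_{k>t_n}p_k\to0$. Given $Q_1=m-j$, the other sites have law $\P_{s,y}(\,\cdot\mid S=j)$. By Lemma~\ref{lem:loc}(a),(c), the event $Q^*>t_n$ then has probability at most $C\sum_{i\ge2}\P_{s,y}(Q_i>t_n)\le CH(t_n)\to0$.
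\end{proof}

\subsection*{Small or negative excess}

\begin{lem}\label{lem:sub}
If $\limsup\Delta/a<\infty$, then $Q^{(1)}/a$ is tight under $\PX$. If also $\beta>1$ and $H(t_n)\to0$, then $\PX(Q^{(1)}>t_n)\to0$.
\end{lem}

\begin{proof}
If $\alpha<1$, then $b\le C\int_0^aH(u)\,du=O(a)$, so $m=O(a)$. Also $H(t_n)\to0$ forces $t_n\gg a$, and both claims follow. From now on let $\alpha\ge1$.

\textbf{(i) The case $m\le\delta n$, for a small constant $\delta$.} Let $k_0$ be as in Lemma~\ref{lem:loc}. Every configuration has at least $cn$ empty sites $j$ with $x_j\ge1/2$. If $Q_i=k\ge2k_0$, moving $k_0$ particles from $i$ to such a site multiplies the weight by at least a positive constant. Each new configuration arises in at most $m$ ways. Thus $cn\,\PX(Q_i=k)\le m\,\PX(Q_i=k-k_0)$. For small $\delta$ this gives $\PX(Q_i=k)\le4\cdot2^{-k/k_0}$, so $Q^{(1)}=O(\log n)$ in probability. This suffices, as $a$ and $t_n$ grow at least like powers of $n$.

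\textbf{(ii) The case $m>\delta n$.} By Lemma~\ref{lem:one} we can fix $s_0$ with $\E_{-s_0,\infty}S<\delta n$. We claim that there is $s\in[-s_0,-1/a]$ such that, with $r=1/|s|$ and $B=\sqrt{V(r)}$,
\begin{equation}\label{eq:low}
\P_{s,\infty}(S=j)\ge c/B\qquad\text{for }m-r\le j\le m .
\end{equation}
If $\Delta/a$ is bounded, take $s=-1/a$. Then $\P_{s,\infty}(S=j)=\P(S=j)e^{-(j-b)/a}/\E e^{-(S-b)/a}$, and \eqref{eq:low} follows from Proposition~\ref{prop:clt} and Lemma~\ref{lem:tail}(a).

If $\Delta/a\to-\infty$, then $\E S\ge b>m$, and we choose $s\in(-s_0,0)$ with $\E_{s,\infty}S=m$. Write $U=(S-b)/a$. For each fixed $u>0$, Lemma~\ref{lem:tail}(a) and the tightness of $U$ give
\[
\E_{-u/a,\infty}U\ge-\E e^{-(u+1)U}/\E e^{-uU}\ge-C .
\]
The mean of $S$ increases with the tilt, so $|s|a\to\infty$. Now \eqref{eq:low} follows from Lemma~\ref{lem:loc}(c).

Extend $\P_{s,\infty}$ to site $1$, giving it the law $p_ke^{sk}/\Phi(e^s)$. The first bound of Lemma~\ref{lem:one} holds for this site too, and $\PX=\P_{s,\infty}(\,\cdot\mid Q_1+S=m)$. By \eqref{eq:kar} we have $\P_{s,\infty}(Q_1\le r)\ge c$, so the conditioning event has probability at least $c/B$. Given any one $Q_i$, it has probability at most $C/B$, by Lemma~\ref{lem:loc}(a). Therefore
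\[
\PX(Q^{(1)}>t)\le C\sum_{i\ge1}\P_{s,\infty}(Q_i>t)\le CH(t)+C\sum_{k>t}\psi(k)e^{-k/(2a)} .
\]
Both claims follow, because $\psi(k)\le C/k$ always and $\psi$ is summable if $\beta>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemma~\ref{lem:sub} gives (i) and the first half of (iii). If $\Delta/a\to\infty$, Lemmas \ref{lem:big} and~\ref{lem:small} give $Z\sim\Zc+\Zf$. The statements about $\CC$ were proved after \eqref{eq:rep}, and they imply $\CC(Q^{(1)}>\Delta/2)\to1$. Dividing the estimates of the two lemmas by $Z$ gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:thr}]
By \eqref{eq:kar} and \eqref{eq:H}, $\eta\to\theta+\alpha(1-\alpha/2)_+/c_*$. This limit vanishes exactly when $\beta\ge1$ and $\alpha\ge2$. By Theorem~\ref{th:main}(i) we need only consider $\zeta\to\infty$. Then \eqref{eq:f}, \eqref{eq:Zc} and $v\asymp a^2$ give
\[
\log\frac{\Zc}{\Zf}=\frac{\Delta^2}{2v}+\log\eta+O(\log\zeta)=(1+o(1))\frac{\Delta^2}{2v}-\log\frac1\eta ,
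\]
which proves (i) and (ii).

For (iii), Lemma~\ref{lem:A1}(a) gives $h(k)/n\to q_k$ for each $k$. Since $h(k)\le Cnq_k$, dominated convergence yields $b/n\to\rho^\star$. The threshold is $O(a\sqrt{\log a})$ by \eqref{eq:Zc}, and this is $o(n)$.
\end{proof}

\section{Symmetry-breaking: from the Gamma law to the fittest site}\label{sec:loc}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
By Theorem~\ref{th:main} and the observation after \eqref{eq:rep}, we may replace $J$ by $I$, whose law is proportional to $e^{-\Delta\tau_i}$. We use the measures $N_t$ of Lemma~\ref{lem:A1}.

(i) As $R(\Delta)\to\infty$, the event $I=1$ is negligible. On its complement, the law of $\Delta\tau_I$ is proportional to $e^{-u}N_\Delta(du)$. By Lemma~\ref{lem:A1}(b),(c) it converges to the law of $F$. Since $\Delta\log X_1\to0$, we have $\Delta(1-X_I)-\Delta\tau_I\to0$ in probability. Finally, $(I-1)/(nM(1/\Delta))$ lies between $N_\Delta([0,\Delta\tau_I))$ and $N_\Delta([0,\Delta\tau_I])$. By monotonicity, $N_\Delta([0,u])\to u^\gamma$ locally uniformly, and the joint convergence follows.

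(ii) For fixed $i$ we have $\Delta\tau_i\to t(\xi_i-\xi_1)$. By Lemma~\ref{lem:A2}(b), the total weight of the sites with $\Delta\tau_i>K$ is uniformly small for large $K$.

(iii) By Lemma~\ref{lem:A2}(b), $R(\Delta)-1\le CnM(1/\Delta)\to0$.
\end{proof}

\section{Fluctuations of the condensate and the critical window}\label{sec:fl}

\begin{proof}[Proof of Theorem~\ref{th:fl}]
Part (i) follows from Theorem~\ref{th:main}, \eqref{eq:rep} and Proposition~\ref{prop:clt}.

For (ii), the measures $\Psi(\hat a)^{-1}\sum_kp_k\delta_{k/\hat a}$ converge weakly to $\vartheta$ on each interval $[0,K]$. So for $0<K<\infty$ and $0<u\le\infty$, Proposition~\ref{prop:clt} gives
\[
\frac{\hat a}{\Psi(\hat a)}\,\W(Q_1\le K\hat a,\ Q^*\le u\hat a)\to\int_{[0,K]}g_u(z-t)\,\vartheta(dt).
\]
By Potter's bounds, Lemma~\ref{lem:tail}(a) and $m-b=O(a)$, for $K\ge1$,
\[
\W(Q_1>K\hat a)\le Cp_a\,\E\Big[\Big(\frac{m-S}{\hat a}\Big)^{|\beta|+1};\ m-S>K\hat a\Big]\le Ce^{-K}\,\frac{\Psi(\hat a)}{\hat a}.
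\]
Taking $K=u$ gives the numerator. Taking $u=\infty$ and $K\to\infty$ gives the denominator, which is finite by the last bound and positive because $g_\infty(z)>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pl}]
Here $q_k\sim\alpha_3k^{-1-\alpha}$, $\ell\sim(\alpha_1n)^{1/\gamma}$ and $\eta\asymp a^{1-\beta}+na^{-\alpha}$. If $\gamma<2$, then $a\ll\ell$, because $\alpha\wedge2>\gamma$.

\textbf{The scales.} If $\alpha<2$, then $a\asymp n^{1/\alpha}$. If $\alpha<1$, then $b=O(a)$. If $\alpha=1$, Lemmas \ref{lem:one} and \ref{lem:A2}(a) give $b\sim\alpha_3n\log n$. This proves the first two lines of the table.

If $\alpha=2$, then $a^2\sim\frac12\alpha_3n\log n$ and $\eta\asymp1/\log n$. The same two lemmas give $\sum_i\E(Q_i\wedge a)^2\sim a^2$. For every $K$,
\[
\big(\E(Q_i\wedge a)\big)^2\le2K^2+2\,\P(Q_i>K)\,\E(Q_i\wedge a)^2,\qquad \P(Q_i>K)\le p_0^{-1}\sum_{k>K}p_k .
\]
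Hence $v\sim a^2$ and $\Delta_{\rm c}^2\sim\alpha_3n\log n\log\log n$.

If $\alpha>2$, values above $K$ contribute at most $Cn\sum_{k>K}k^2q_k$ to the sum of the second moments under $\P_{s,\infty}$. The empirical measure of the $x_ie^s$ converges to $\mu$ when $s\to0$. Truncating at $K$ and letting $K\to\infty$, we find $v\sim\sigma^2n$, and $\Var_{s,\infty}S\sim\sigma^2n$ uniformly for $\log X_1\le s\le0$. Hence $\Delta_{\rm c}^2\sim\sigma^2(\beta+(\gamma\wedge2)-3)\,n\log n$.

\textbf{The centring.} Let $\alpha>1$. First,
\begin{equation}\label{eq:c1}
(\E S-b)/a=\sum_kh(k)(k/a-1)_+\to\E Y .
\end{equation}
Indeed, for $\alpha\ge2$ the sum is at most $CH(a)\to0$. For $\alpha<2$ it tends to $\int(y-1)_+\,\nu(dy)=\E Y$, by Lemmas \ref{lem:one} and~\ref{lem:A2}(a).

Second, $G(X_1)\le C\ell^{(2-\beta)_+}\log\ell=o(a)$. This uses $a\ge cn^{1/\alpha}$ and the inequality $(2-\beta)/\gamma<1/\alpha$, which is equivalent to $(\alpha-1)(\beta-1)>0$. Differentiating in the tilt therefore gives
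\begin{equation}\label{eq:c2}
\E S-\sum_{i=1}^nG(X_i)=\int_{\log X_1}^0\Var_{s,\infty}S\,ds+o(a)=
\begin{cases}o(a),&\gamma<2,\\ (1+o(1))\,\sigma^2\xi_1n/\ell,&\gamma\ge2.\end{cases}
\end{equation}
For $\gamma\ge2$ we have $\alpha>2$ and use the variance asymptotics above. For $\gamma<2$, Lemma~\ref{lem:one} gives $\Var_{s,\infty}S\le CV(1/|s|)$, so the integral is at most $C\ell\Lambda(\ell)$ by Karamata's theorem. This is $o(a)$, because $t\Lambda(t)$ has negative index and $\ell\gg a$. Part (ii) now follows from \eqref{eq:c1}, \eqref{eq:c2} and Theorem~\ref{th:fl}(i).

Third, $\sum_iG(X_i)$ is the conditional expectation, given the fitnesses, of a sum of $n$ i.i.d.\ variables with law $(q_k)$. Truncating these at $a$ shows that the mean of $|\sum_iG(X_i)-\rho^\star n|$ is at most $\sqrt{V(a)}+2\int_a^\infty H(u)\,du=O(a)$.

Thus, in probability, $b=\rho^\star n+O(a)$ if $\gamma\le2$. If $\gamma>2$, then $b-\rho^\star n\sim\sigma^2\alpha_1^{-1/\gamma}\xi_1n^{1-1/\gamma}$, which is of larger order than $\Delta_{\rm c}$. The rest of (i) follows from Theorems \ref{th:main} and~\ref{th:thr}, which are uniform in $m$.
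\end{proof}

\section{Further comments and open questions}\label{sec:end}

\subsubsection*{General fitness laws.}
One may ask whether $\rho^\star=\int G\,d\mu<\infty$ alone forces condensation on a single site at densities above $\rho^\star$. The answer depends on the interaction.

\begin{prop}\label{prop:arb}
Assume \eqref{rvp} but not \eqref{rvmu}, and consider laws $\mu$ on $[0,1]$ whose support contains $1$.
\begin{enumerate}[(i)]
\item If $\sum kp_k<\infty$, then for every such $\mu$ and $m/n\to\rho\in(\rho^\star,\infty)$ we have $Q^{(1)}/n\to\rho-\rho^\star$ and $Q^{(2)}/n\to0$ in probability.
\item If $\sum kp_k=\infty$, there is such a $\mu$ with $\rho^\star\le1$ for which, with $m=2n$, we have $Q^{(1)}/n\to0$ in probability along a subsequence.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Independent variables with laws $p_kX_i^k/\Phi(X_i)$ are uniformly integrable, so their sum over $i\ge2$ is $\rho^\star n+o(n)$ in probability. As $X_1\to1$, their total equals $m$ with probability $e^{-o(n)}$. Put $Q_i^+=Q_i\ind_{Q_i>K}$. Hoeffding's inequality for the bounded variables $Q_i-Q_i^+$ now shows that
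\[
n^{-1}\sum_iQ_i^+\to\rho-\sum_{k\le K}kq_k\qquad\text{in $\PX$-probability.}
\]
Let $K$ be large, $i<j$ and $k,l>K$. Moving all particles from $j$ to the fitter site $i$ gives
\[
\PX(Q_i=k,\ Q_j=l)\le\frac{p_kp_l}{p_0p_{k+l}}\,\PX(Q_i=k+l).
\]
The sum of $klp_kp_l$ over $k,l>K$ with $k+l=t$ is at most $Ctp_t\sum_{k>K}kp_k$. So $\sum_{i\ne j}Q_i^+Q_j^+$ has mean at most $Cnm\sum_{k>K}kp_k$. This sum dominates $(\sum_iQ_i^+-\max_iQ_i^+)^2$, and we conclude by letting $K\to\infty$.

(ii) Let $\mu$ have masses $0<w_j\le2^{-j}/(1+G(z_j))$ at $z_j=1-2^{-j}$, $j\ge1$, and its remaining mass at $0$. Then $\rho^\star\le1$. Let $\mu_j$ be obtained by moving the atoms above $z_j$ to $0$.

Consider the model with law $\mu_j$, and fix $\delta\in(0,1)$. Since $G(z)\to\infty$ as $z\uparrow1$, we can multiply all fitnesses by a constant so that the top atom is at some $z<1$ and the product measure has density $2-\delta$. Under this measure the total equals $2n$ with probability at least $z^{\delta n+o(n)}$, while $Q^{(1)}>2\delta n$ has probability at most $z^{2\delta n+o(n)}$. Hence $Q^{(1)}/n\to0$ in the canonical ensemble for $\mu_j$.

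We choose the masses inductively. Given $w_1,\dots,w_j$, take $n_j>n_{j-1}$ such that, for $\mu_j$ and $n=n_j$, the event $Q^{(1)}>n/j$ has probability less than $1/j$. Then require $w_i\le2^{-i}/n_j$ for all $i>j$. Samples of size $n_j$ from $\mu$ and $\mu_j$ can be coupled to agree with probability at least $1-2^{-j}$, which proves the claim.
\end{proof}

\subsubsection*{The fluid phase.}
Below the window of Theorem~\ref{th:fl}(ii) we only bound the largest occupation. Without disorder and for $\beta>3$, its law passes from Fr\'echet to Gumbel as the density drops below $\rho^\star$~\cite{AGL}. What does this crossover look like with disorder?

\subsubsection*{Other weights, and the dynamics.}
The polynomial bounds \eqref{eq:f} fail for stretched exponential weights. Without disorder, the condensate then takes only part of the excess at the threshold~\cite{AGL}, and the effect of disorder on this fraction is open. Our results also concern only the stationary law. They leave open how long the condensate takes to move between the sites in Theorem~\ref{th:loc}(i),(ii).

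\appendix
\section{The fitnesses near their maximum}\label{app}

Fix a realisation with $0<T_1<T_2<\cdots$ and $T_i/i\to1$. These are the only properties of the Poisson process used in Theorems \ref{th:main}--\ref{th:fl}. For $t\ge1$ define the measure
\[
N_t=\frac1{nM(1/t)}\sum_{i\ge2}\delta_{t\tau_i}
\]
on $[0,\infty)$, omitting the sites with $x_i=0$.

\begin{lem}\label{lem:A1}\leavevmode
\begin{enumerate}[(a)]
\item For each $i$ we have $-\ell\log X_i\to\xi_i$, and hence $\ell\tau_i\to\xi_i-\xi_1$. The empirical measures of $(X_i)$ and $(x_i)$ converge weakly to $\mu$.
\item For fixed $\gamma'>\gamma$ we have $N_t([0,u])\le C\max(u^{\gamma/2},u^{\gamma'})$ for all $t\ge1$ and $u>0$.
\item If $1\ll t\ll\ell$, then $N_t([0,u])\to u^\gamma$ for every $u>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal N(u)=\#\{i\le n:-\log X_i\le u\}=\#\{i\le n:T_i\le T_{n+1}M(u)\}$. Since $T_i/i\to1$, we have $\mathcal N(u)\le CnM(u)$ for all $u$, and $\mathcal N(u)\sim nM(u)$ whenever $nM(u)\to\infty$. Together with $nM(u/\ell)\to u^\gamma$, this description of $\mathcal N$ gives (a).

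The number of $i\ge2$ with $\tau_i\le u$ is $\mathcal N(u-\log X_1)-1$. As $-\log X_1=O(1/\ell)$, this gives (c). The same number vanishes for $u<\tau_2$. For $u\ge\tau_2$ we have $-\log X_1\le Cu$ by (a), so the number is at most $CnM((1+C)u)\le CnM(u)$. Potter's bounds for $M(u/t)/M(1/t)$ now give (b).
\end{proof}

\begin{lem}\label{lem:A2}\leavevmode
\begin{enumerate}[(a)]
\item As $k\to\infty$, $q_k\sim c_*\psi(k)M(1/k)$, where $c_*=\gamma\Gamma(\gamma+\theta)/\Gamma(1+\theta)$. If $1\ll k\ll\ell$, then $h(k)\sim nq_k$.
\item For fixed $\delta>0$ and all $t\ge1$ we have $\sum_{i\ge2}x_i^{\delta t}\le CnM(1/t)$. The terms with $t\tau_i\notin[1/K,K]$ contribute at most $\delta_K\,nM(1/t)$, where $\delta_K\to0$ as $K\to\infty$.
\item If $t\to\infty$, then $R(t)\asymp1+nM(1/t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\varphi_k(u)=e^{-u}\Psi(k)/\Phi(e^{-u/k})$, so that
\[
h(k)=\psi(k)\,nM(1/k)\int\varphi_k\,dN_k .
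\]
Since $\Phi(e^{-u/k})\ge\Psi(k/2)e^{-u/2}$, we have $\varphi_k(u)\le Ce^{-u/2}$. By \eqref{eq:kar}, $\varphi_k(u)\to u^\theta e^{-u}/\Gamma(1+\theta)$ locally uniformly on $(0,\infty)$. By Lemma~\ref{lem:A1}(b),(c), the integral tends to $c_*$ if $1\ll k\ll\ell$.

The same formula holds for $nq_k$, with $N_k$ replaced by the measure with distribution function $M(u/k)/M(1/k)$. This measure satisfies the bound of Lemma~\ref{lem:A1}(b) and has the same limit as $k\to\infty$. Both claims follow.

(b) The sum equals $nM(1/t)\int e^{-\delta u}N_t(du)$, so both claims follow from Lemma~\ref{lem:A1}(b).

(c) The upper bound is (b). If $t\ll\ell$, the lower bound follows from Lemma~\ref{lem:A1}(c). If $t\ge c\ell$, then $nM(1/t)$ is bounded and $R(t)\ge1$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGL} I.~Armend\'ariz, S.~Grosskinsky and M.~Loulakis. Zero-range condensation at criticality. \emph{Stochastic Process. Appl.} 123 (2013), 3466--3496.
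\bibitem{AL} I.~Armend\'ariz and M.~Loulakis. Thermodynamic limit for the invariant measures in supercritical zero range processes. \emph{Probab. Theory Related Fields} 145 (2009), 175--188.
\bibitem{Be} G.~Bennett. Probability inequalities for the sum of independent random variables. \emph{J. Amer. Statist. Assoc.} 57 (1962), 33--45.
\bibitem{BBY} Q.~Berger, M.~Birkner and L.~Yuan. Collective vs.\ individual behaviour for sums of i.i.d.\ random variables: appearance of the one-big-jump phenomenon. arXiv:2303.12505.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CD} S.~Chatterjee and P.~Diaconis. Fluctuations of the Bose--Einstein condensate. \emph{J. Phys. A} 47 (2014), 085201.
\bibitem{CG} P.~Chleboun and S.~Grosskinsky. Condensation in stochastic particle systems with stationary product measures. \emph{J. Stat. Phys.} 154 (2014), 432--465.
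\bibitem{Do} R.~A. Doney. A local limit theorem for moderate deviations. \emph{Bull. London Math. Soc.} 33 (2001), 100--108.
\bibitem{GL} C.~Godr\`eche and J.~M. Luck. Condensation in the inhomogeneous zero-range process: an interplay between interaction and diffusion disorder. \emph{J. Stat. Mech.} (2012), P12013.
\bibitem{GSS} S.~Grosskinsky, G.~M. Sch\"utz and H.~Spohn. Condensation in the zero range process: stationary and dynamical properties. \emph{J. Stat. Phys.} 113 (2003), 389--410.
\bibitem{Ja} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.} 9 (2012), 103--252.
\bibitem{MMU} C.~Mailler, P.~M\"orters and D.~Ueltschi. Condensation and symmetry-breaking in the zero-range process with weak site disorder. \emph{Stochastic Process. Appl.} 126 (2016), 3283--3309. Numbering refers to arXiv:1509.07672.
\bibitem{MY} V.~A. Malyshev and A.~V. Yakovlev. Condensation in large closed Jackson networks. \emph{Ann. Appl. Probab.} 6 (1996), 92--115.
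\bibitem{Na} S.~V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.} 7 (1979), 745--789.
\bibitem{Sp} F.~Spitzer. Interaction of Markov processes. \emph{Adv. Math.} 5 (1970), 246--290.
\bibitem{Zo} V.~M. Zolotarev. \emph{One-dimensional Stable Distributions}. American Mathematical Society, 1986.
\end{thebibliography}

\end{document}
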